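\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\alt}{\operatorname{alt}}

\title{The Hamilton cycle lattice of random graphs and expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamilton cycle lattice of an $n$-vertex graph $G$ is the group of all integer combinations of its Hamilton cycles. Its reduction modulo $2$ is a subspace $\cC_n(G)$ of the cycle space $\cC(G)$. We prove that asymptotically almost surely, at every step of the random graph process at which the minimum degree is at least two, this lattice is as large as the vertex degrees allow. In particular, the codimension of $\cC_n(G)$ in $\cC(G)$ equals the number $n_2$ of vertices of degree two if $n$ is odd, and equals $\max\{n_2,1\}$ if $n$ is even. This extends theorems of Hefetz and Krivelevich and of Zhang, Sun, and Cheng, which concern odd $n$, minimum degree at least three, and coefficients in $\mathbb{F}_2$. We obtain the same description of the lattice for every $c$-expander, where $c$ is a large constant, and for the random $d$-regular graph for all $4 \leq d \leq n-1$. It fails with positive probability for $d=3$.
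\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an $n$-vertex graph, and identify its subgraphs with the incidence vectors of their edge sets. Over $\mathbb{F}_2$, the cycles of $G$ span the \emph{cycle space} $\cC(G)$, and the Hamilton cycles span a subspace $\cC_n(G)$. Over the integers, the Hamilton cycles generate a subgroup $\cH(G)$ of $\mathbb{Z}^E$, which we call the \emph{Hamilton cycle lattice}, by analogy with the matching lattice studied by Lov\'asz~\cite{Lovasz}. It determines the span of the Hamilton cycles over every field. A Hamilton cycle has two edges at each vertex, and so it contains every edge that meets a vertex of degree two. Hence $\cH(G)$ is contained in the lattice $\cL(G)$ of all $x \in \mathbb{Z}^E$ for which there is an integer $k$ such that
$$
\sum_{e \ni v} x(e) = 2k \ \text{ for every } v \in V, \qquad x(e)=k \ \text{ whenever $e$ meets a vertex of degree two}.
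$$
We ask when these obvious constraints are the only ones, that is, when $\cH(G)=\cL(G)$.

The corresponding question over $\mathbb{F}_2$, whether $\cC_n(G)=\cC(G)$, has been studied for Cayley graphs~\cite{ALW}, for dense graphs~\cite{CNP, Heinig1, HY}, and especially for random graphs. Let $n$ be odd and let $G \sim \mathbb{G}(n,p)$. Heinig~\cite{Heinig2} showed that $\cC_n(G)=\cC(G)$ holds asymptotically almost surely (a.a.s.) if $p \geq n^{-1/2+o(1)}$, and noticed that vertices of degree two are an obstruction. Christoph, Nenadov, and Petrova~\cite{CNP} lowered the bound to a large multiple of $\log n/n$. Hefetz and Krivelevich~\cite{HK} then reached $p \geq (\log n + 2 \log \log n + \omega(1))/n$, the threshold for minimum degree three. Very recently, Zhang, Sun, and Cheng~\cite{ZSC} proved the hitting time version: in the random graph process $(G_t)$, which adds the edges of $K_n$ in a uniformly random order, a.a.s. $\cC_n(G_t)=\cC(G_t)$ whenever $\delta(G_t) \geq 3$.

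However, the process is a.a.s. Hamiltonian as soon as its minimum degree is two~\cite{AKS, Bollobas}. Our first result determines the span of the Hamilton cycles in this entire range, for both parities of $n$, and over the integers. Let $n_2(G)$ be the number of vertices of degree two in $G$.

\begin{main} \label{th::process}
A.a.s. every graph $G$ of the random graph process on $n$ vertices with $\delta(G) \geq 2$ satisfies $\cH(G)=\cL(G)$ and
\begin{equation} \label{eq::codim}
\dim \cC(G) - \dim \cC_n(G) =
\begin{cases}
n_2(G) & \text{if $n$ is odd},\\
\max\{n_2(G),1\} & \text{if $n$ is even}.
\end{cases}
\end{equation}
\end{main}

The results of~\cite{HK, ZSC} quoted above are the case of~\eqref{eq::codim} in which $n$ is odd and $n_2(G)=0$. For odd $n$ and $np = \log n + 2 \log \log n + a$ with $a$ fixed, it follows that the codimension for $\mathbb{G}(n,p)$ is asymptotically Poisson with mean $e^{-a}/2$. The integral statement has further consequences. For example, the convex hull of the Hamilton cycles has dimension exactly $e(G)-n-n_2(G)$; see Lemma~\ref{lem::codim}.

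We derive Theorem~\ref{th::process} from a deterministic statement which also applies to expanders of constant degree. Following~\cite{DMMPS}, we call a graph on $n \geq 3$ vertices a \emph{$c$-expander} if every set $X$ of fewer than $n/(2c)$ vertices has at least $c|X|$ neighbours outside $X$, and every two disjoint sets of at least $n/(2c)$ vertices are joined by an edge. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS} proved that such graphs are Hamiltonian when $c$ is large. Building on their theorem, we determine the lattice under the same hypothesis.

\begin{main} \label{th::expander}
If $c$ is a sufficiently large constant, then every $c$-expander $G$ satisfies $\cH(G)=\cL(G)$. In particular, $\cC_n(G)=\cC(G)$ if the order $n$ of $G$ is odd, and $\cC_n(G)$ consists of all members of $\cC(G)$ of even size if $n$ is even.
\end{main}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which every eigenvalue but the largest has absolute value at most $\lambda$. It is a $c$-expander if $d/\lambda$ is large in terms of $c$ (see~\cite{DMMPS}), so Theorem~\ref{th::expander} applies once $d/\lambda$ exceeds an absolute constant. For comparison, the result over $\mathbb{F}_2$ in~\cite{CNP} requires $d/\lambda = \Omega(\log n)$; see~\cite{HK2} for an improvement.

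For the random $d$-regular graph $\mathcal{G}_{n,d}$ with $n$ odd, Hefetz and Krivelevich~\cite{HK2} proved that a.a.s. the Hamilton cycles span the cycle space if $d$ is sufficiently large. Hamiltonicity itself holds a.a.s. for every fixed $d \geq 3$~\cite{RW}. Small degrees are beyond the reach of Theorem~\ref{th::expander}, but a different argument gives the exact range.

\begin{main} \label{th::regular}
Let $G \sim \mathcal{G}_{n,d}$, where $4 \leq d := d(n) \leq n-1$ and $dn$ is even. Then a.a.s. $\cH(G)=\cL(G)$. In particular, a.a.s. $\cC_n(G)=\cC(G)$ if $n$ is odd, and $\cC_n(G)$ has codimension one in $\cC(G)$ if $n$ is even.
\end{main}

The bound $d \geq 4$ cannot be lowered. As we explain at the end of the paper, triangles are an obstruction when $d=3$.

\bigskip

Section~\ref{sec::prelim} contains notation, two algebraic lemmas, and the plan common to all the proofs. We prove Theorem~\ref{th::expander} in Section~\ref{sec::expanders}, Theorem~\ref{th::process} in Section~\ref{sec::random}, and Theorem~\ref{th::regular} in Section~\ref{sec::regular}.

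\section{Preliminaries and tools} \label{sec::prelim}

Logarithms are natural unless a base is shown, and $n$ is taken to be large in all statements about random graphs. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $e_G(Y)$ for the number of edges inside a set $Y$. The set of vertices having a neighbour in $X$ is denoted $\Gamma(X)$; it may intersect $X$.

For $x \in \mathbb{Z}^{E(G)}$ let $\deg_x(v)=\sum_{e \ni v} x(e)$. We call $x$ \emph{balanced} if $\deg_x(v)=0$ for all $v$, and we denote the group of balanced vectors by $\cK(G)$. The coordinates of a balanced vector sum to zero. For a subgraph $J \subseteq G$ we regard $\cK(J)$ as a subgroup of $\cK(G)$. For a walk $W$ with consecutive edges $e_1, e_2, \ldots$ we set
$$
\alt(W) = e_1-e_2+e_3-\cdots .
$$
This vector is balanced if $W$ is closed and has even length. For an even cycle it is defined up to sign. Finally, $\cD(G)$ denotes the group generated by the differences of Hamilton cycles of $G$. Its members are balanced and vanish on all edges at vertices of degree two. If $G$ is Hamiltonian and $\cK(G) \subseteq \cD(G)$, then $\cH(G)=\cL(G)$, since every member of $\cL(G)$ is a balanced vector plus a multiple of a Hamilton cycle.

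Our first lemma extracts the dimension formulae from the description of the lattice.

\begin{lemma} \label{lem::codim}
Let $G$ be a Hamiltonian graph on $n$ vertices with $\cH(G)=\cL(G)$. Suppose that the vertices of degree two form an independent set, and that deleting them leaves a connected non-bipartite graph $J$. Then~\eqref{eq::codim} holds, and the convex hull of the Hamilton cycles of $G$ has dimension $e(G)-n-n_2(G)$.
\end{lemma}

\begin{proof}
Fix a Hamilton cycle $H$. Then $\cH(G)=\mathbb{Z}H+\cK(J)$. Modulo $2$, every member of $\cK(J)$ becomes a member of $\cC(J)$ of even size. Conversely, let $Y \in \cC(J)$ have even size, and double every edge of $J$ outside $Y$. The resulting multigraph has an Euler tour $W$ of even length, and $\alt(W) \in \cK(J)$ reduces to $Y$. As $J$ is connected and not bipartite, the members of $\cC(J)$ of even size form a space of dimension $e(J)-v(J)=e(G)-n-n_2(G)$. This space contains $H$ exactly when $n$ is even and $n_2(G)=0$. Since $\dim \cC(G)=e(G)-n+1$, we obtain~\eqref{eq::codim}.

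A combination of Hamilton cycles is balanced exactly when its coefficients sum to zero, so $\cD(G)=\cK(J)$. This group has rank $e(J)-v(J)$, because the incidence matrix of $J$ has real rank $v(J)$. The last assertion follows.
\end{proof}

We produce members of $\cD(G)$ with the gadget introduced in~\cite{CNP} under the name parity switcher.

\begin{definition}
A \emph{switcher} on an even cycle $Z=(v_0, \ldots, v_{2k-1})$ is the union of $Z$ and pairwise vertex-disjoint paths $P_1, \ldots, P_{k-1}$, where $P_i$ joins $v_i$ to $v_{2k-i}$ and has no other vertex in $Z$.
\end{definition}

Together with $P_1, \ldots, P_{k-1}$, each of the two perfect matchings of $Z$ forms a path from $v_0$ to $v_k$ through all vertices of the switcher. We call these two paths its \emph{traversals}. Their difference is $\pm \alt(Z)$. Therefore, \emph{if one traversal lies on a Hamilton cycle of $G$, then $\alt(Z) \in \cD(G)$}.

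The proofs in~\cite{CNP, HK, HK2, ZSC} take an extremal vector orthogonal to $\cC_n(G)$ and search for a single switcher adapted to it. We show instead that the cycles which carry a usable switcher generate all balanced vectors. The following criterion serves this purpose.

\begin{lemma} \label{lem::potential}
Let $J$ be a connected subgraph of $G$, and let $p_0,p_1 \colon V(J) \to \mathbb{Z}^{E(G)}/\cD(G)$ be maps such that
\begin{equation} \label{eq::potential}
uv \equiv p_0(u)+p_1(v) \pmod{\cD(G)}
\end{equation}
for every ordered pair $(u,v)$ of adjacent vertices of $J$. Then $p_1-p_0$ is constant and $\cK(J) \subseteq \cD(G)$.
\end{lemma}

\begin{proof}
Applying~\eqref{eq::potential} to $(u,v)$ and to $(v,u)$ shows that $p_1-p_0$ agrees at adjacent vertices, so it is a constant $\kappa$. Every $x \in \cK(J)$ then satisfies $x \equiv \sum_v \deg_x(v) p_0(v) + \big(\sum_e x(e)\big) \kappa = 0$.
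\end{proof}

Our proofs consist of the following three steps.
\begin{enumerate}
\item [(S1)] Set aside a few vertices or edges of $G$. For a rich family of even cycles in the remaining graph, build a switcher and extend one of its traversals to a Hamilton cycle of $G$.
\item [(S2)] Join the vertices to a root by even paths and by odd paths, any two of which combine into a cycle of this family. Use them to define $p_0$ and $p_1$, and apply Lemma~\ref{lem::potential}.
\item [(S3)] Restore the edges that were set aside by finding a suitable Hamilton cycle through each of them. Over $\mathbb{F}_2$, edges are added in this way in~\cite{Heinig1}.
\end{enumerate}

In expanders, Step (S1) rests on the following theorem. A graph is \emph{Hamilton-connected} if every two of its vertices are the ends of a Hamilton path.

\begin{theorem} [Theorem 7.1 in~\cite{DMMPS}] \label{th::DMMPS}
There is an integer $c_0 \geq 2$ such that every $c$-expander with $c \geq c_0$ is Hamilton-connected.
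\end{theorem}

\section{Expanders} \label{sec::expanders}

In this section we prove a version of Theorem~\ref{th::expander} that tolerates some vertices of low degree. We begin with three lemmas about the following notions.

\begin{definition}
Let $m$ be a positive integer. A graph $G$ with at least $m$ vertices is \emph{$m$-joined} if every two disjoint sets of $m$ vertices are joined by an edge. A set $U \subseteq V(G)$ is a \emph{$(D,m)$-reservoir} if $|\Gamma(X) \cap U| \geq D|X|$ for every $X \subseteq V(G)$ with $|X| \leq m$.
\end{definition}

In an $m$-joined graph, a $(D,m)$-reservoir has at least $Dm$ vertices, and
\begin{equation} \label{eq::joined}
|V(G) \setminus \Gamma(X)| < 2m \quad \text{whenever } |X| \geq m.
\end{equation}
Throughout this section and the next we set
$$
D=\max\{2c_0,100\}, \qquad C = 5 \cdot 8^3 D, \qquad \ell = \ell(m) = 2 \lceil \log_2 m \rceil+4.
$$
Note that $\ell^2 \leq 25m$ for all $m \geq 1$.

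\begin{lemma} \label{lem::HamCon}
If $G$ is $m$-joined and $Y \subseteq V(G)$ contains a $(D,m)$-reservoir, then $G[Y]$ is Hamilton-connected.
\end{lemma}

\begin{proof}
We check that $G[Y]$ is a $c_0$-expander. Since $|Y|/(2c_0) \geq m$, the condition on pairs of large sets holds. Let $X \subseteq Y$ with $|X|<|Y|/(2c_0)$. The number of neighbours of $X$ in $Y \setminus X$ is at least $(D-1)|X|$ if $|X| \leq m$, and at least $|Y|-|X|-m \geq (2c_0-2)|X|$ otherwise. Both bounds are at least $c_0|X|$.
\end{proof}

The next lemma is the key to handling constant expansion. Reservoirs are usually split at random, which calls for logarithmic expansion as in~\cite{JKS}, or for a bound on the maximum degree as in~\cite{HK}. We start from an arbitrary partition, collect the non-expanding sets in the usual way (compare~\cite{DMMPS, Mont}), and repair them with a matching.

\begin{lemma} \label{lem::split}
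In an $m$-joined graph $G$, every $(C,m)$-reservoir $U$ can be partitioned into eight $(D,m)$-reservoirs.
\end{lemma}

\begin{proof}
Partition $U$ into sets $V_1, \ldots, V_8$ of size at least $320Dm$. Consider pairwise disjoint sets $B_1, \ldots, B_8 \subseteq V(G)$, with union $B$, and a set $T \subseteq U$ such that
\begin{enumerate}
\item [(i)] $|B_i|<m$ and $|\Gamma(B_i) \cap (V_i \setminus T)| \leq D|B_i|$ for every $i$;
\item [(ii)] $T$ is a disjoint union of sets $T_b$, $b \in B$, where $T_b$ consists of $8D$ neighbours of $b$.
\end{enumerate}
Empty sets satisfy these conditions. Choose the sets so that $|B|$ is maximum. We claim that
\begin{equation} \label{eq::outsideB}
|\Gamma(X) \cap (V_i \setminus T)| \geq D|X| \quad \text{for all $i$ and all $X \subseteq V(G) \setminus B$ with $|X| \leq m$}.
\end{equation}
Suppose that $X$ and $i$ violate this, and let $B_i'=B_i \cup X$. Then $|\Gamma(B_i') \cap (V_i \setminus T)| \leq D|B_i'| \leq 2Dm$. Since $|V_i \setminus T| \geq 320Dm-64Dm$, it follows from~\eqref{eq::joined} that $|B_i'|<m$. Thus $|B \cup X| \leq 8m$, and every $Y \subseteq B \cup X$ satisfies
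$$
|\Gamma(Y) \cap U| \geq C \min\{|Y|,m\} \geq 8D|Y|.
$$
By Hall's theorem, $8D$ copies of every vertex of $B \cup X$ can be matched to distinct neighbours in $U$. Such a matching can be reached from the matching in (ii) by augmenting paths, and so we may assume that the set $T' \subseteq U$ which it covers contains $T$. Replacing $B_i$ by $B_i'$ and $T$ by $T'$ now preserves (i) and (ii), contrary to maximality. This proves~\eqref{eq::outsideB}.

Divide each $T_b$ into eight parts of size $D$. Let $U_i$ consist of $V_i \setminus T$ and the $i$th part of every $T_b$. If $|X| \leq m$, then $X \setminus B$ has at least $D|X \setminus B|$ neighbours in $U_i \setminus T$, and $X \cap B$ has at least $D|X \cap B|$ neighbours in $U_i \cap T$. Hence each $U_i$ is a $(D,m)$-reservoir.
\end{proof}

A reservoir can be used to link prescribed pairs of vertices. This is an instance of the Friedman--Pippenger method~\cite{FP} with removal of leaves (see~\cite{DKN, Mont}); we prove the form that we need.

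\begin{lemma} \label{lem::link}
Let $U$ be a $(D,m)$-reservoir in an $m$-joined graph $G$, and let $a_1,b_1, \ldots, a_t,b_t$ be distinct vertices outside $U$, where $t \ell \leq 50m$. Then there are vertex-disjoint paths joining $a_i$ to $b_i$, $1 \leq i \leq t$, with all internal vertices in $U$. The length of each path can be prescribed to be $\ell-1$ or $\ell$.
\end{lemma}

\begin{proof}
We consider subgraphs $J \subseteq G$ of maximum degree at most three which have at most $58m$ vertices in $U$. Let $f_J(v)=3-\deg_J(v)$ for $v \in V(J)$, let $f_J(v)=2$ for all other $v$, and set
$$
\mu_J(X) = |(\Gamma(X) \cap U) \setminus V(J)| - \sum_{v \in X} f_J(v).
$$
The function $\mu_J$ is submodular. By~\eqref{eq::joined}, it is at least $(100-2-58-6)m>0$ when $m \leq |X| \leq 2m$. Call $J$ \emph{good} if $\mu_J(X) \geq 0$ whenever $|X| \leq m$. The edgeless graph on the $2t$ given vertices is good. Adding an edge between two vertices of $J$ of degree less than three preserves goodness. Moreover, if $v \in V(J)$ has degree less than three and $y \in U \setminus V(J)$ is a neighbour of $v$, then
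\begin{equation} \label{eq::leaf}
\mu_{J+vy}(X) = \mu_J(X) - \mathbf{1}[y \in \Gamma(X)] + \mathbf{1}[v \in X] \leq \mu_J(X).
\end{equation}
So deleting a leaf that lies in $U$ preserves goodness too.

We claim that if $J$ is good, has fewer than $58m$ vertices in $U$, and $v \in V(J)$ has degree less than three, then $J+vy$ is good for some such $y$. Otherwise, by~\eqref{eq::leaf}, for every neighbour $y \in U \setminus V(J)$ of $v$ there is a set $X_y$ with $|X_y| \leq m$, $\mu_J(X_y)=0$, $y \in \Gamma(X_y)$, and $v \notin X_y$. If $\mu_J$ vanishes on two sets of size at most $m$, then it is at most zero on their union, by submodularity. That union therefore has size less than $m$, and $\mu_J$ vanishes on it. By induction, $X^*=\bigcup_y X_y$ satisfies $|X^*|<m$ and $\mu_J(X^*)=0$. But then $\mu_J(X^* \cup \{v\})=-f_J(v)<0$, a contradiction.

Now treat the pairs one at a time. By adding leaves, attach a path of length one to $a_i$ and a path of length one or two to $b_i$. At the new end of each of these paths, grow a complete binary tree of depth $\lceil \log_2 m \rceil$. This uses at most $8m$ new vertices. Each tree has at least $m$ vertices on its last level, so some edge joins the two last levels. Add this edge, and then repeatedly delete leaves lying in $U$. We are left with a good graph in which $a_i$ and $b_i$ are joined by a path of the prescribed length. The completed paths never occupy more than $t\ell \leq 50m$ vertices of $U$, so all pairs can be treated.
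\end{proof}

We can now prove the deterministic statement behind Theorems~\ref{th::process} and~\ref{th::expander}.

\begin{theorem} \label{th::general}
Let $G$ be a graph and let $S \subseteq V(G)$. Let $G_0$ be an $m$-joined spanning subgraph of $G-S$, and let $U$ be a $(C,m)$-reservoir in $G_0$. Suppose that
\begin{enumerate}
\item [\emph{(A1)}] $\delta(G) \geq 2$, and no vertex of degree two lies in a triangle;
\item [\emph{(A2)}] $|S| \leq m/\ell$;
\item [\emph{(A3)}] there are pairwise disjoint sets $T_s \subseteq V(G) \setminus (S \cup U)$, $s \in S$, such that $T_s$ consists of $\min\{3,\deg_G(s)\}$ neighbours of $s$ and is independent in $G_0$.
\end{enumerate}
Then $\cH(G)=\cL(G)$, and $G$ satisfies all the hypotheses of Lemma~\ref{lem::codim}.
\end{theorem}

\begin{proof}
By adding edges to $G_0$, we may assume that it contains all edges of $G-S$ except those inside a set $T_s$. Use Lemma~\ref{lem::split} to partition $U$ into $(D,m)$-reservoirs $U_1, \ldots, U_8$ of $G_0$. For each $s \in S$ fix distinct $a_s,b_s \in T_s$, and let $Q_s$ be the path $a_s s b_s$. If $|T_s|=3$, let $c_s$ be its third vertex. We will use the following fact repeatedly.
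\begin{enumerate}
\item [$(*)$] Take between $1$ and $|S|+1$ vertex-disjoint paths of positive length in $G$. Suppose that they cover $S$, that their ends lie outside $S$, and that their union misses two of the sets $U_i$. Then they extend to a Hamilton cycle of $G$ whose remaining edges lie in $G_0$.
\end{enumerate}
Indeed, as in~\cite{HK}, we join the paths into a single path through one unused reservoir, by Lemma~\ref{lem::link}. The two ends of this path and the vertices outside it form a subset of $V(G_0)$ containing the other unused reservoir, so Lemma~\ref{lem::HamCon} closes the cycle.

\medskip

\emph{Step (S1).} Call an even cycle of $G_0$ \emph{usable} if it has length at most $2\ell$, misses three of the sets $U_i$, and contains at most one vertex of each $T_s$. We show that $\alt(Z) \in \cD(G)$ for every usable cycle $Z=(v_0, \ldots, v_{2k-1})$.

If $v_i$ is an end of some $Q_s$, let $R_i=Q_s$ and let $v_i'$ be its other end. Otherwise let $R_i$ be the single vertex $v_i'=v_i$. The paths $R_i$ are pairwise disjoint, and $R_i$ meets $Z$ only in $v_i$. Since $k\ell \leq \ell^2 \leq 25m$, Lemma~\ref{lem::link} joins $v_i'$ to $v_{2k-i}'$, for all $1 \leq i<k$, by disjoint paths through one of the reservoirs missed by $Z$. Together with $Z$ and the paths $R_i$ for $i \neq 0,k$, they form a switcher on $Z$. Extend one of its traversals by $R_0$ and $R_k$, and apply $(*)$ to this path and all the paths $Q_s$ which are disjoint from $Z$. The traversal lies on a Hamilton cycle, as required.

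\medskip

\emph{Step (S2).} Fix $r \in U$. For each $u \in V(G_0) \setminus \{r\}$, each $i$ with $u,r \notin U_i$, and each $\sigma \in \{0,1\}$, Lemma~\ref{lem::link} provides a path $P(u,i,\sigma)$ of length $\ell-\sigma$ from $u$ to $r$ with its internal vertices in $U_i$. For $i \neq j$, the paths $P(u,i,\sigma)$ and $P(u,j,\sigma)$ form a usable cycle. Hence the class $p_\sigma(u)$ of $\alt(P(u,i,\sigma))$ modulo $\cD(G)$ does not depend on $i$.

Let $uv$ be an edge of $G_0-r$, and choose $i \neq j$ so that $U_i \cup U_j$ misses $u$, $v$, and $r$. The paths $P(u,i,0)$ and $P(v,j,1)$ and the edge $uv$ form a cycle of length $2\ell$ which meets at most five reservoirs. All its vertices other than $u$ and $v$ lie in $U$, and $u,v$ do not lie in a common $T_s$. So the cycle is usable, which gives $uv \equiv p_0(u)+p_1(v)$. The graph $G_0-r$ is connected by Lemma~\ref{lem::link}, so $p_1-p_0$ is a constant $\kappa$ on it. Set $p_0(r)=0$ and $p_1(r)=\kappa$. If $ur \in E(G_0)$, then $P(u,i,1)$ and $ur$ form a usable cycle, so $ur \equiv p_1(u)$. Thus~\eqref{eq::potential} holds for $(u,r)$ and $(r,u)$ as well, and Lemma~\ref{lem::potential} gives $\cK(G_0) \subseteq \cD(G)$.

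\medskip

\emph{Step (S3).} Call the edges between $s$ and $T_s$, for $s \in S$, \emph{private}. Call all other edges of $G$ outside $G_0$ \emph{extra}. Let $H_0$ be a Hamilton cycle consisting of the paths $Q_s$ and edges of $G_0$. It exists by $(*)$, applied to any single edge if $S$ is empty. For each extra edge $e$, modify the family $\{Q_s\}$ as follows.
\begin{itemize}
\item If $e$ lies inside $T_s$, then $|T_s|=3$ by (A1). Write $e=uv$ and $T_s=\{u,v,w\}$, and replace $Q_s$ by $uvsw$.
\item If $e=ss'$ with $s,s' \in S$, replace $Q_s$ and $Q_{s'}$ by $a_s s s' a_{s'}$.
\item If $e=sv$ with $s \in S$ and $v \in T_{s'}$, where $s' \neq s$, replace $Q_s$ and $Q_{s'}$ by $a_s s v s' v'$ for some $v' \in T_{s'} \setminus \{v\}$.
\item If $e=sv$ with $s \in S$ and $v$ is any other vertex, replace $Q_s$ by $a_s s v$.
\end{itemize}
In each case $(*)$ gives a Hamilton cycle $H_e$ whose only extra edge is $e$.

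Let $x \in \cL(G)$. After subtracting a multiple of $H_0$, we may assume that $x$ is balanced and vanishes on all edges at vertices of degree two. Subtracting members of $\cD(G)$ preserves both properties. Using the vectors $H_e-H_0$, we make $x$ vanish on all extra edges. Next let $|T_s|=3$. Apply $(*)$ with $Q_s$ replaced by $a_s s c_s$, or by $b_s s c_s$, and subtract $H_0$. This yields two members of $\cD(G)$ which, outside $G_0$, equal $sc_s-sb_s$ and $sc_s-sa_s$. The values of $x$ on the three private edges at $s$ sum to zero, so we can use these two vectors to make all three vanish. Having done this for every such $s$, we are left with a member of $\cK(G_0) \subseteq \cD(G)$. Hence $\cH(G)=\cL(G)$.

Finally, the vertices of degree two lie in $S$ and are independent by (A3). The graph $G_0$ is connected and not bipartite by Lemma~\ref{lem::link}, and every vertex of $S$ has a neighbour in it. So the hypotheses of Lemma~\ref{lem::codim} hold.
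\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::expander}]
Let $c \geq 2C$, and let $G$ be a $c$-expander on $n$ vertices. Suppose first that $n>2c$, and let $m=\lceil n/(2c) \rceil \geq 2$. Then $G$ is $m$-joined. Sets of size at most $m-1$ expand by a factor of $c$, and $m-1 \geq m/2$, so $V(G)$ is a $(C,m)$-reservoir. Theorem~\ref{th::general} applies with $S=\varnothing$.

If $n \leq 2c$, then $G$ is the complete graph, say on $[n]$. Every $4$-cycle $Z$ carries a switcher whose traversals lie on Hamilton cycles, so $\alt(Z) \in \cD(G)$. The $4$-cycle $(1,j,i,k)$ lets us move weight from $ij$ to $ik$ while changing only edges at $1$ besides these two. Thus every balanced vector is congruent modulo $\cD(G)$ to one supported on the edges at $1$ and the edge $23$. The only such balanced vector is zero, so $\cK(G) \subseteq \cD(G)$.

The assertions about $\cC_n(G)$ follow from Lemma~\ref{lem::codim} if $n \geq 4$, and are trivial if $n=3$.
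\end{proof}

\section{Random graphs} \label{sec::random}

To prove Theorem~\ref{th::process}, we verify the hypotheses of Theorem~\ref{th::general} at all times simultaneously. Give the edges of $K_n$ independent uniform labels in $[0,1]$. Adding the edges in increasing order of their labels yields the random graph process. Let $G^-$ and $G^+$ consist of the edges with labels at most $\log n/n$ and $2 \log n/n$, respectively. Set
$$
S=\{v : \deg_{G^-}(v) \leq \log n/10\}, \qquad m=\lceil n/\sqrt{\log n} \rceil, \qquad \eta=\frac{1}{22(C+1)}.
$$
The following routine estimates, similar to those in~\cite{HK}, are all that we need.

\begin{lemma} \label{lem::Gnp}
A.a.s. the following properties hold.
\begin{enumerate}
\item [\emph{(P1)}] $\delta(G^-) \leq 1$, $\delta(G^+) \geq 3$, and $|S| \leq \sqrt{n}$;
\item [\emph{(P2)}] in $G^+$, no path of length at most four joins two distinct vertices of $S$, and no cycle of length at most four meets $S$;
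\item [\emph{(P3)}] $G^-$ is $m$-joined;
\item [\emph{(P4)}] $e_{G^-}(Y) \leq \eta |Y| \log n$ whenever $|Y| \leq (C+1)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on the minimum degrees are classical; see~\cite{FK}. By Chernoff's inequality, a given vertex has at most $\log n/10$ neighbours in $G^-$ among $n-O(1)$ given vertices with probability at most $n^{-0.6}$. Markov's inequality completes the proof of (P1).

For (P2), count only the neighbours outside the path or cycle in question, which makes the relevant events independent. The expected number of forbidden paths is $O(n \log^4 n \cdot n^{-1.2})$, and that of forbidden cycles is $O(\log^4 n \cdot n^{-0.6})$.

Property (P3) fails with probability at most $(en/m)^{2m} e^{-m \sqrt{\log n}}=o(1)$. Finally, since $m=o(n)$, Property (P4) fails with probability at most
$$
\sum_{y=1}^{(C+1)m} \left( \frac{en}{y} \left( \frac{ey}{2 \eta n} \right)^{\eta \log n} \right)^y = o(1).
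$$
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::process}]
Assume (P1)--(P4), and let $G$ be any graph of the process with $\delta(G) \geq 2$. Then $G^- \subseteq G$, and either $G \subseteq G^+$ or $G^+ \subseteq G$. In both cases, for every $s \in S$ we can choose a set $T_s$ of $\min\{3,\deg_G(s)\}$ neighbours of $s$ in $G \cap G^+$. Let $T=\bigcup_{s \in S} T_s$, let $U=[n] \setminus (S \cup T)$, and let $G_0=G^- - S$.

The graph $G_0$ is $m$-joined by (P3). Condition (A2) follows from (P1), and (A3) follows from (P2). If $G$ has a vertex of degree two, then this vertex lies in $S$ and $G \subseteq G^+$. So (A1) also follows from (P2).

It remains to show that $U$ is a $(C,m)$-reservoir in $G_0$. By (P2), a vertex outside $S$ has at most one $G^-$-neighbour in $S \cup T$. It therefore has at least $\log n/11$ neighbours in $U$ in the graph $G_0$. Suppose that $|X| \leq m$ and $|\Gamma(X) \cap U|<C|X|$ in $G_0$. Then $Y=X \cup (\Gamma(X) \cap U)$ has fewer than $(C+1)|X|$ vertices and spans at least $|X| \log n/22>\eta |Y| \log n$ edges, contrary to (P4). The result now follows from Theorem~\ref{th::general} and Lemma~\ref{lem::codim}.
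\end{proof}

\section{Random regular graphs} \label{sec::regular}

This section is devoted to Theorem~\ref{th::regular}. Unbounded degrees will be covered by Theorem~\ref{th::expander}, so until the final proof we let $d \geq 4$ be fixed; implicit constants may depend on $d$. We need substitutes for Theorem~\ref{th::DMMPS} and for reservoirs. The first is obtained by modifying a planted Hamilton cycle, and the second comes from random walks.

Fix a Hamilton cycle $H$ on $[n]$. Give each vertex $d-2$ \emph{points}, and let $F$ be a uniformly random perfect matching of all the points. We view the pairs of $F$ as edges on $[n]$. We use three known results.

\begin{theorem} [\cite{FJMRW, Janson}; see also Chapter 9 of~\cite{JLR}] \label{th::contiguity}
The multigraph $H \cup F$ is simple with probability bounded away from zero. An isomorphism-invariant property holds a.a.s. for $H \cup F$, conditioned on being simple, if and only if it holds a.a.s. for $\mathcal{G}_{n,d}$.
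\end{theorem}

\begin{theorem} [\cite{CGJ, Friedman, TY}] \label{th::spectrum}
For $3 \leq k := k(n) \leq n/2$, a.a.s. $\mathcal{G}_{n,k}$ is an $(n,k,\lambda)$-graph with $\lambda=O(\sqrt{k})$. If $k$ is fixed, one may take $\lambda=2\sqrt{k-1}+0.1<k$.
\end{theorem}

A walk is \emph{non-backtracking} if it never traverses the same edge twice in succession. The next statement follows directly from the block decomposition of the non-backtracking matrix in Section 3 of~\cite{LP}.

\begin{theorem} [\cite{LP}] \label{th::mixing}
For fixed $\lambda<d$ there is a constant $K$ such that the following holds uniformly for all $t \geq K \log n$. In an $(n,d,\lambda)$-graph, the number of non-backtracking walks of length $t$ with any prescribed first and last directed edges is $(1+o(1))(d-1)^{t-1}/(dn)$.
\end{theorem}

Let $G$ be $H \cup F$, conditioned on being simple. Set
$$
g=\lfloor \sqrt{\log n} \rfloor, \qquad L=2\lceil \log^2 n \rceil,
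$$
and call a cycle \emph{short} if its length is at most $g$.

\begin{lemma} \label{lem::local}
There is a constant $\varepsilon>0$ such that a.a.s. the following properties hold.
\begin{enumerate}
\item [\emph{(R1)}] $G$ is an $(n,d,\lambda)$-graph with $\lambda=2\sqrt{d-1}+0.1$;
\item [\emph{(R2)}] distinct short cycles are at distance more than $5g$, and at most $n^{0.1}$ edges lie on short cycles;
\item [\emph{(R3)}] $e_G(Y) \leq 1.01|Y|$ whenever $|Y| \leq \varepsilon n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{th::contiguity} we may work in $\mathcal{G}_{n,d}$, where (R1) holds by Theorem~\ref{th::spectrum}. The configuration model shows that any $j \leq dn/4$ given edges are all present with probability $O((2d/n)^j)$. Two short cycles at distance at most $5g$ yield a path on some $j \leq 7g$ vertices with two further edges among its vertices. The expected number of these configurations is $O(g^5(2d)^{7g+1}/n)=o(1)$. The expected number of edges on short cycles is $O(g(2d)^g)=n^{o(1)}$. This gives (R2). Property (R3) fails with probability $O\big(\sum_{y \leq \varepsilon n} ((en/y)(edy/n)^{1.01})^y\big)$, which is $o(1)$ if $\varepsilon$ is small.
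\end{proof}

Fix in advance an ordering of all pairs of points. Let $G'$ be obtained from $G$ by deleting, from every short cycle, the first pair of $F$ that lies on it. Then $H \subseteq G'$, and $G'$ has girth greater than $g$. Call the ends of the deleted edges \emph{deficient}. Under (R2), the deficient vertices have degree $d-1 \geq 3$ in $G'$, and all other vertices have degree $d$.

Let $P$ be a path in $K_n$. Call an edge of $K_n$ \emph{virtual} if it belongs to neither $G'$ nor $P$. A \emph{$(P,q,h)$-path} is a Hamilton path of $K_n$ which contains $P$, has at most $q$ virtual edges, and has at most $h$ edges outside $H$. A \emph{$(P,q,h)$-cycle} is defined in the same way. Let $B(P,q,h)$ be the set of unordered pairs of ends of $(P,q,h)$-paths.

The next lemma closes such paths into cycles. Its proof is a variant of the double counting argument of Fenner and Frieze~\cite{FF}.

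\begin{lemma} \label{lem::closing}
For every fixed $\beta>0$, a.a.s. the following holds for all paths $P$ with $v(P) \leq \log^5 n$ and all $q,h \leq \log^8 n$. If $|B(P,q,h)| \geq \beta n^2$, then some pair in $B(P,q,h)$ is an edge of $G'$.
\end{lemma}

\begin{proof}
We may drop the conditioning on simplicity, treating loops and double edges as short cycles. Fix $P$, $q$, and $h$. The definitions of $G'$ and $B(P,q,h)$ make sense with any partial matching $M$ of the points in place of $F$; denote the results by $G'_M$ and $B_M$. Call $F$ \emph{bad} if at most $n^{0.1}$ of its pairs lie on short cycles, $|B_F| \geq \beta n^2$, and no member of $B_F$ is an edge of $G'_F$. There are $\exp(O(\log^6 n))$ triples $(P,q,h)$. By (R2), it thus suffices to prove that $F$ is bad with probability $\exp(-\Omega(\sqrt{n}))$.

Let $k=\lfloor \sqrt{n} \rfloor$ and $\gamma=\beta/d^2$. Let $X$ be a uniformly random set of $k$ pairs of $F$, and let $M=F \setminus X$. Define a graph $\Lambda$ on the $2k$ points not covered by $M$, joining two points if their vertices form a member of $B_M$. Let $\mathcal{E}$ be the event that $e(\Lambda) \geq \gamma k^2$ and no pair of $X$ is an edge of $\Lambda$.

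Given $M$, the graph $\Lambda$ is determined and $X$ is a uniformly random perfect matching of its vertex set. Suppose that $e(\Lambda) \geq \gamma k^2$. Reveal $X$ pair by pair, always exposing the partner of a point of maximum degree in what remains of $\Lambda$. During the first $\lfloor \gamma k/8 \rfloor$ steps at least $\gamma k^2/2$ edges remain, so each of these steps reveals an edge of $\Lambda$ with probability at least $\gamma/4$. Hence $\mathbb{P}(\mathcal{E}) \leq \exp(-\Omega(\sqrt{n}))$.

We finish by showing that $\mathbb{P}(\mathcal{E} \mid F) \geq \gamma/2$ for every bad $F$. Let $\mathcal{A}$ be the event that no pair of $X$ lies on a short cycle of $H \cup F$. On $\mathcal{A}$ we have $X \subseteq G'_F$ and $G'_M=G'_F-X$. Then $B_M \subseteq B_F$, and so no pair of $X$ is an edge of $\Lambda$.

Consider a member $\{u,v\}$ of $B_F$ such that no pair of $F$ at $u$ or $v$ lies on a short cycle. There are at least $(\beta-o(1))n^2$ of these. Fix a $(P,q,h)$-path with ends $u$ and $v$, and represent each of its edges in $G'_F \setminus H$ by an undeleted pair of $F$. As $d-2 \geq 2$, we can choose a point at $u$ and a point at $v$ which lie in none of these at most $h$ pairs. The two points belong to different pairs of $F$, because $uv$ is not an edge of $G'_F$. With probability $(1-o(1))(k/|F|)^2$, the set $X$ contains these two pairs and avoids both the representing pairs and the short cycles. In that case the two points are adjacent in $\Lambda$. Since $|F|=(d-2)n/2$, we obtain $\mathbb{E}(e(\Lambda) \mathbf{1}_{\mathcal{A}} \mid F) \geq 2 \gamma k^2$. As $e(\Lambda) \leq 2k^2$, with probability at least $\gamma/2$ both $\mathcal{A}$ and $e(\Lambda) \geq \gamma k^2$ hold, and then $\mathcal{E}$ occurs.
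\end{proof}

From now on we fix a graph $G$ satisfying (R1)--(R3) and the conclusion of Lemma~\ref{lem::closing} with $\beta=\varepsilon^2/50$. We show that a local condition suffices for a path to extend to a Hamilton cycle. Let $\rho=g/2000$.

\begin{definition}
Let $P$ be a path in $K_n$ with $2 \leq v(P) \leq \log^5 n$. An edge of $G'$ at a vertex $x$ is \emph{free at $x$} if no path in $G'$ of length at most $\rho$ which leaves $x$ along this edge ends in $V(P)$. The path $P$ is \emph{open} if there are at least two free edges at every vertex outside $P$, and at least one at each end of $P$.
\end{definition}

We use P\'osa's rotations~\cite{Posa}. Let $Q \supseteq P$ be a Hamilton path of $K_n$ with an end $z$. Let $zu$ be an edge of $G'$ outside $Q$, and let $u'$ be the neighbour of $u$ on $Q$ in the direction of $z$. If $uu' \notin P$, then replacing $uu'$ by $zu$ is a \emph{rotation}. It replaces the end $z$ by $u'$, preserves $P$ and the other end, and creates no virtual edge.

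\begin{lemma} \label{lem::rotation}
Let $P$ be open, and let $Q \supseteq P$ be a Hamilton path of $K_n$ with ends $x$ and $y$. Consider all sequences of at most $L$ rotations which start from $Q$ and keep the end $y$ fixed. If none of them removes a virtual edge, then they produce at least $\varepsilon n/5$ different ends.
\end{lemma}

\begin{proof}
We grow a tree $T \subseteq G'$ rooted at $x$, some of whose vertices are called \emph{tips}. Each tip $z$ comes with a Hamilton path $Q_z$ from $z$ to $y$ which is obtained from $Q$ by rotations and differs from $Q$ only in edges of $T$. Initially $T$ consists of the single tip $x$, and $Q_x=Q$.

Each tip is assigned some incident edges of $G' \setminus Q$, its \emph{options}. The tip $x$ gets one option, which is free at $x$. This is possible because $x$ either lies outside $P$, or is an end of $P$ whose edge in $Q$ belongs to $P$. Every other tip gets two options, or one if it is deficient. In each round we process, one at a time, the options of the tips created in the previous round, beginning with $x$ in round one. An option $zu$ of a tip $z$ is processed as follows.
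\begin{enumerate}
\item [(1)] If $u \in V(T) \cup V(P)$, then the option \emph{fails} and we \emph{mark} $zu$.
\item [(2)] Otherwise add $u$ and $zu$ to $T$, and let $u'$ be the neighbour of $u$ on $Q_z$ in the direction of $z$. Since $u$ was not in $T$, it has the same edges in $Q_z$ as in $Q$. Thus $zu \notin Q_z$ and $uu' \in Q \setminus P$, so replacing $uu'$ by $zu$ is a rotation. By assumption, $uu' \in G'$. If $u' \in V(T) \cup V(P)$, then the option fails and we mark $uu'$. Otherwise add $u'$ and $uu'$ to $T$, and make $u'$ a tip, with the rotated path as $Q_{u'}$.
\end{enumerate}
A marked edge is an edge of $G'$ inside $V(T) \cup V(P)$ which never belongs to $T$, and it is marked at most twice. Let $N_i$ be the total number of tips after $i \leq L$ rounds.

No option fails in the first $i_0=\lfloor \rho/2 \rfloor$ rounds. Indeed, a failure would either produce a short cycle in $G'$ or contradict the freeness of the first option. By (R2), at most two deficient vertices are met in these rounds. Hence $N_{i_0} \geq 2^{i_0-3} \geq \log^6 n$.

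Now let $i \geq i_0$ and suppose that $N_i \leq \varepsilon n/5$. After round $i+1$ we have $v(T) \leq 4N_i$. By (R3), applied to $V(T) \cup V(P)$, the number of marked edges is at most
$$
1.01(v(T)+v(P))-(v(T)-1) \leq 0.04N_i+O(\log^5 n).
$$
Moreover, $T$ contains at most $2+2v(T)/g$ deficient vertices. To see this, choose in $T$ one end of each deleted edge that meets $T$. If at least two vertices are chosen, then by (R2) the balls of radius $g$ around them in $T$ are disjoint, and each has at least $g$ vertices. It follows that $(2-o(1))N_i$ options have been processed in total. Each one that did not fail created a tip, so
$$
N_{i+1} \geq (2-o(1))N_i-0.08N_i-O(\log^5 n) \geq 1.5N_i.
$$
Thus the number of tips exceeds $\varepsilon n/5$ after $O(\log n)<L$ rounds.
\end{proof}

Combining the last two lemmas, we can remove virtual edges one at a time.

\begin{lemma} \label{lem::open}
Every open path $P$ lies on a Hamilton cycle of $G' \cup P$.
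\end{lemma}

\begin{proof}
Let $q_0=v(P)+1$. Joining $P$ and the components of $H-V(P)$ cyclically by edges of $K_n$ gives a $(P,q_0,2q_0)$-cycle. Since $2q_0+q_0(2L+1) \leq \log^8 n$, it suffices to show that a $(P,q+1,h)$-cycle yields a $(P,q,h+2L+1)$-cycle whenever $0 \leq q<q_0$ and $h+2L \leq \log^8 n$.

We may assume that the given cycle has a virtual edge. Remove it to obtain a $(P,q,h)$-path $Q$. If some sequence of at most $2L$ rotations, performed at either end, removes a virtual edge, then we join the ends of the resulting path and are done. Otherwise apply Lemma~\ref{lem::rotation} at one end of $Q$, and then at the other end of each path obtained. This gives $|B(P,q,h+2L)| \geq (\varepsilon n/5)^2/2=\beta n^2$. By Lemma~\ref{lem::closing}, an edge of $G'$ closes some $(P,q,h+2L)$-path into the required cycle.
\end{proof}

We turn to the construction of switchers with open traversals. A subgraph $A \subseteq G'$ is \emph{$R$-convex} if it contains every path in $G'$ of length at most $R$ whose ends lie in $V(A)$. An \emph{exit} of $A$ is an edge of $G'$ directed from $V(A)$ to its complement. For directed edges $a,b$ of $G'$ and $\sigma \in \{0,1\}$, let $W_\sigma(a,b)$ be a uniformly random non-backtracking walk in $G'$ of length $L+\sigma$ which begins with $a$ and ends with the reverse of $b$. The next lemma says that adding such walks preserves convexity, with a smaller radius.

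\begin{lemma} \label{lem::walks}
The walks $W_\sigma(a,b)$ exist for all $a$, $b$, and $\sigma$. Moreover, let $R \in \{g/10,g/100\}$, and let $A$ be $R$-convex with $v(A) \leq 3L$. Let $a_1,b_1, \ldots, a_t,b_t$ be distinct exits of $A$, where $a_i$ and $b_i$ have different tails, and let $\sigma_1, \ldots, \sigma_t \in \{0,1\}$. Then, with probability at least $0.99$, independent walks $W_{\sigma_i}(a_i,b_i)$ are paths, their interiors are disjoint from each other and from $A$, and their union with $A$ is $(R/10)$-convex.
\end{lemma}

\begin{proof}
Let $s=\lfloor R/3 \rfloor$ and $\theta=(d-1)^{-s}$. By a \emph{random walk from $a$} we mean the walk in $G$ which begins with $a$ and at each later step takes one of the $d-1$ non-backtracking continuations uniformly at random. Let $L'=L+\sigma$, and let $W^*=(w_0, \ldots, w_{L'})$ be defined like $W_\sigma(a,b)$, but in $G$. We use two facts. The first follows from (R1) and Theorem~\ref{th::mixing}, and the second from the girth of $G'$.
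\begin{enumerate}
\item [(I)] Let $1 \leq j_1<j_2 \leq L'-1$ with $j_2-j_1 \geq L/4$. Each value of the pair of segments $(w_0, \ldots, w_{j_1})$, $(w_{L'}, \ldots, w_{j_2})$ has $1+o(1)$ times the probability that it has for independent random walks from $a$ and from $b$.
\item [(II)] Given the first $j \geq 1$ steps of a random walk, the probability that its next $s$ steps stay in $G'$ and end at a prescribed vertex is at most $\theta$.
\end{enumerate}

We first show that $W^*$ lies in $G'$ with probability at least $1/10$. By (R2), at most one deleted edge lies within distance $s+1$ of any vertex. For each direction of this edge, a random walk from $a$ has at most one way to reach its tail inside $G'$ within $s$ steps, and it then takes the edge with probability at most $1/(d-1) \leq 1/3$. So the first $s+1$ edges of the random walk lie in $G'$ with probability at least $1/3$. By (I), the first $s+1$ and the last $s+1$ edges of $W^*$ all lie in $G'$ with probability at least $1/9-o(1)$. Suppose that they do, and that $W^*$ nevertheless uses a deleted edge. Then, when $W^*$ is read from a suitable end, its first deleted edge occurs at a step between $s+2$ and $L/2+1$. By (I) and (II), this has probability $O(L\theta)=o(1)$. This proves the bound $1/10$. In particular, $W_\sigma(a,b)$ exists, and it is distributed as $W^*$ conditioned on lying in $G'$.

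Now let $(w_0, \ldots, w_{L'})$ denote $W_\sigma(a,b)$. Call a position $j$ \emph{deep} if $s<j<L'-s$. Reading the walk from the end nearer to $j$, we get from (I) and (II) that $\mathbb{P}(w_j=v) \leq 11\theta$ for every deep $j$ and every vertex $v$. Next let $j$ be deep and let $|j-j'|>s$. Choose $j_1,j_2$ as in (I) with neither $j$ nor $j'$ strictly between them. If $j$ and $j'$ fall in different segments, apply (II) to the $s$ steps leading to $w_j$. If they fall in the same segment, apply (II) to the $s$ steps leading to the later of the two in that segment. In both cases
$$
\mathbb{P}\big(\operatorname{dist}_{G'}(w_j,w_{j'}) \leq R/10\big) \leq 11 \theta d^{R/10+1} = \exp\big(-\Omega(\sqrt{\log n})\big),
$$
where we used $d \leq (d-1)^2$. The $t$ walks have $O(L^2)$ positions in total. By a union bound, the following holds with probability at least $0.99$.
\begin{enumerate}
\item [$(**)$] No vertex in a deep position is within distance $R/10$ of $V(A)$, of another walk, or of a vertex more than $s$ steps away on its own walk.
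\end{enumerate}

Assume $(**)$. Call the first $s$ steps and the last $s$ steps of each walk its \emph{stubs}. Non-backtracking walks of length at most $g$ in $G'$ are paths. Since $A$ is $R$-convex, $2s \leq R$, and the exits are distinct, the stubs do not return to $A$ and do not meet outside $A$. Together with $(**)$, this shows that the walks are paths with the required disjointness.

Let $A'$ be the union of $A$ and the walks, and let $u,v \in V(A')$ be joined by a path of length at most $R/10$ in $G'$. By the girth of $G'$, this path lies in $A'$ provided that $\operatorname{dist}_{A'}(u,v) \leq g/2$. If $u$ or $v$ is in a deep position, then $\operatorname{dist}_{A'}(u,v) \leq s$ by $(**)$. Otherwise $u$ and $v$ are within distance $s$ in $A'$ of vertices $u',v' \in V(A)$. These are at distance at most $2s+R/10 \leq R$ in $G'$, and hence also in $A$. So $\operatorname{dist}_{A'}(u,v) \leq 2s+R \leq g/2$.
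\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::regular}]
By passing to subsequences, we may assume that $d$ is fixed or tends to infinity. In the latter case, a.a.s. $G$ is an $(n,d,o(d))$-graph. This follows from Theorem~\ref{th::spectrum}, applied to the complement if $d>n/2$; it is trivial if the complement has degree at most two. Theorem~\ref{th::expander} then applies.

Let $d \geq 4$ be fixed. By Theorem~\ref{th::contiguity}, it suffices to prove that $\cK(G) \subseteq \cD(G)$ for the graph $G$ fixed above. The assertions about $\cC_n(G)$ then follow from Lemma~\ref{lem::codim}, as $G$ is connected and not bipartite by (R1).

\medskip

\emph{Step (S1).} Call an even cycle of $G'$ \emph{usable} if it is $(g/100)$-convex and has length at most $3L$. Let $Z=(v_0, \ldots, v_{2k-1})$ be usable. Since $\delta(G') \geq 3$, it has an exit at each of its vertices. Lemma~\ref{lem::walks} therefore yields a $2\rho$-convex switcher on $Z$ with $O(\log^4 n)$ vertices. Let $P$ be one of its traversals. The vertices $v_0$ and $v_k$ have degree two in the switcher, and any third edge at them is free by convexity. At a vertex $x \notin V(P)$ at most one edge is not free, since two such edges would give a path of length at most $2\rho$ through $x$ with both ends in the switcher. Thus $P$ is open, and Lemma~\ref{lem::open} gives $\alt(Z) \in \cD(G)$.

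\medskip

\emph{Step (S2).} We first show that $\cK(J) \subseteq \cD(G)$ for every connected $J \subseteq G'$ with at most $3L$ edges. Since $(3L+1)d^{g+1}<n$, we can choose a vertex $r$ at distance more than $g$ from $J$. Fix $u \in V(J)$ and $\sigma \in \{0,1\}$. For edges $a$ and $b$ of $G'$, directed away from $u$ and $r$ respectively, let $\xi(a,b)$ be the random class of $\alt(W_\sigma(a,b))$ modulo $\cD(G)$.

Let $a \neq a'$ and $b \neq b'$. By Lemma~\ref{lem::walks}, applied to the edgeless graph on $\{u,r\}$, independent walks $W_\sigma(a,b)$ and $W_\sigma(a',b')$ form a usable cycle with probability at least $0.99$. By Step (S1), the independent variables $\xi(a,b)$ and $\xi(a',b')$ agree with probability at least $0.99$. Hence one of them takes some value with probability at least $0.99$, and the other takes the same value with probability at least $0.98$. Since $\delta(G') \geq 3$, for any two pairs $(a,b)$ there is a third pair which differs from both in each coordinate. Consequently there is a single class $p_\sigma(u)$ which every $\xi(a,b)$ takes with probability at least $0.98$.

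Let $uv \in E(J)$. The graph consisting of the edge $uv$ and the vertex $r$ is $(g/10)$-convex. Choose exits $a$ at $u$, $a'$ at $v$, and $b \neq b'$ at $r$. With probability at least $0.95$, independent walks $W_0(a,b)$ and $W_1(a',b')$ represent $p_0(u)$ and $p_1(v)$ and form a usable cycle together with $uv$. Hence $uv \equiv p_0(u)+p_1(v)$, and Lemma~\ref{lem::potential} gives $\cK(J) \subseteq \cD(G)$.

Now fix any vertex $o$. For all $u \in [n]$ and $\sigma \in \{0,1\}$, choose a walk of length $L+\sigma$ from $u$ to $o$ in $G'$, and let $q_\sigma(u)$ be its vector $\alt(\cdot)$. For every edge $uv$ of $G'$, the vector $uv-q_0(u)-q_1(v)$ is balanced and is supported on a connected subgraph with at most $3L$ edges. By the above, it lies in $\cD(G)$. A second application of Lemma~\ref{lem::potential} gives $\cK(G') \subseteq \cD(G)$.

\medskip

\emph{Step (S3).} Let $e$ be a deleted edge. We check that $e$, viewed as a path, is open. By the girth of $G'$, at most two edges at any vertex are not free, and at most one at an end of $e$. A vertex outside $e$ with a non-free edge is not deficient, by (R2), so it has at least $d-2 \geq 2$ free edges. Lemma~\ref{lem::open} thus provides a Hamilton cycle $H_e$ of $G'+e$ through $e$. For every $x \in \cK(G)$ we now have
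$$
x-\sum_{e \in E(G) \setminus E(G')} x(e)(H_e-H) \in \cK(G') \subseteq \cD(G),
$$
and so $x \in \cD(G)$.
\end{proof}

We close by showing that Theorem~\ref{th::regular} does not extend to $d=3$. The graph $G \sim \mathcal{G}_{n,3}$ contains a triangle $\Delta$ with probability tending to $1-e^{-4/3}$ (see~\cite{JLR}). Every Hamilton cycle uses exactly two of the three edges leaving $\Delta$, and hence exactly two edges of $\Delta$. So every member of $\cC_n(G)$ has an even number of edges in $\Delta$. On the other hand, by Theorem~\ref{th::spectrum}, a.a.s. $G$ is connected and cannot be made bipartite by deleting three edges. Then $G-E(\Delta)$ contains an odd cycle $Z$, and $Z+\Delta$ is a member of $\cC(G)$ of even size which does not lie in $\cC_n(G)$. As $n$ is even, the codimension of $\cC_n(G)$ is at least two. Since $G$ is a.a.s. Hamiltonian, Lemma~\ref{lem::codim} shows that $\cH(G) \neq \cL(G)$ with probability at least $1-e^{-4/3}-o(1)$.

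\end{document}
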